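# Securing practical continuous-variable quantum key distribution with measurement angular error against coherent attacks

Claude

*Autonomous unpublished manuscript*

## Abstract

The two quadratures recorded by a practical heterodyne receiver are never exactly orthogonal. For Gaussian-modulated continuous-variable quantum key distribution, this measurement angular error has so far been analysed only under collective attacks. Here we prove composable finite-key security against coherent attacks, for any error below $90^\circ$. The error may be unknown, and the eavesdropper may choose it pulse by pulse within a certified set. The key length is computed from a closed-form quadratic score, and the proof needs no symmetrization, energy test or de Finetti reduction. For a constant error, $n$ signals reach the collective-attack rate up to $O(n^{-1/2})$. Arbitrary fluctuations within $\pm\Delta$ cost only a further $O(\Delta^2)$. Even for an ideal receiver, this improves on the best previous correction, $O(\sqrt{\log n/n})$.

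## I. Introduction

Continuous-variable quantum key distribution (CV-QKD) with Gaussian-modulated coherent states and heterodyne detection can be built from telecom components [1–3]. For ideal devices its theory is well developed. Gaussian attacks are optimal among collective attacks [4], and composable security is known against collective [5] and coherent [6] attacks. The strongest result is Leverrier's recent proof [7], which removes active symmetrization. It assumes ideal heterodyne detection, fixes the key length in advance, and loses $O(\sqrt{n\log n})$ bits on $n$ signals.

A real receiver shifts its local oscillator by $90^\circ-\theta$ instead of $90^\circ$. Shen *et al.* [8] modelled this angular error, computed asymptotic rates under collective attacks, and proposed a compensation that neglects a vacuum term. Hajomer *et al.* [9] used the full covariance matrix and included finite-size effects, again for collective attacks and a stable angle. They quote $3^\circ$ to $10^\circ$ as typical of integrated receivers. Naumchik *et al.* [10] described asymmetric receivers by squeezed-state measurements in the asymptotic regime. Coherent attacks with imperfect detectors have been treated numerically for discrete modulation [11].

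The proofs in [6,7] rely on a unitary symmetry that the angular error breaks. We replace that symmetry by a weighted Schatten-norm inequality, which holds for every state and every sequence of angles. The main new ingredient is an exact Gaussian solution for the weight.

Several ideas are borrowed. Estimation after reconciliation comes from [5]. A single quadratic test statistic appears in [7], from which we also take the treatment of reconciliation through a reference density. Weighted Rényi entropies come from [12], and the interpolation technique from [13]. Related norm inequalities for Gaussian maps appear in [14] but are not used here.

Section II describes the receiver and defines the score. Section III proves security, Sec. IV gives the key rates, and Sec. V concludes. The appendices contain the remaining proofs.

## II. Measurement angular error in practical CV-QKD

We use shot-noise units and natural logarithms. The symplectic form is $\Omega$, the centred normal density is $N(u;\gamma)$, and $\varrho(m,\gamma)$ is the Gaussian state with mean $m$ and covariance $\gamma$. We call $\gamma$ *faithful* if $\gamma+i\Omega>0$.

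### A. Practical receiver with angular error

Bob mixes the signal quadratures $\hat R_B$ with vacuum quadratures $\hat R_v$ on a balanced beam splitter. Up to the sign of one output, the model of [8] gives the two outcomes

$$
y=L\hat R_B+\sigma_zL\hat R_v,\qquad L=\frac1{\sqrt2}\begin{pmatrix}1&0\\-\sin\theta&\cos\theta\end{pmatrix},\qquad|\theta|<\frac\pi2 .
$$

Hence $r=L^{-1}y$ equals $\hat R_B$ plus noise of covariance

$$
\Gamma=(L^TL)^{-1}-I .
$$

The eigenvalues of $\Gamma$ are $(1\mp\sin\theta)/(1\pm\sin\theta)$, so $\det\Gamma=1$.

The two direct reductions to an ideal receiver are both costly. Bob can add noise until it is isotropic, which lowers his efficiency to $1-|\sin\theta|$. Alternatively, he can assign the squeezing $\Gamma^{-1/2}$ to the channel. A phase-invariant test then sees an excess noise $\frac12\operatorname{Tr}\Gamma-1=2\tan^2\theta$ at the receiver even for vacuum input, so this noise does not decrease with channel loss.

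### B. Entanglement-based description

Alice heterodynes one half of a two-mode squeezed vacuum of variance $V$ and obtains $x\in\mathbb R^2$. The measurement densities of the two parties are

$$
\Pi^A_x=\frac{\varrho(x,I)}{4\pi},\qquad \Pi_r=\frac{\varrho(r,\Gamma)}{4\pi}=|\pi_r\rangle\langle\pi_r| .
$$

Bob's has rank one because $\det\Gamma=1$.

Let $\tau=\varrho(0,\gamma)$ with $\gamma=\begin{pmatrix}A&C\\C^T&B\end{pmatrix}$. On this state the data $\omega=(x,r)$ have covariance $\Sigma=\gamma+I\oplus\Gamma$. Eve's Holevo information is

$$
\chi=S(\gamma)-S(\gamma_0),\qquad\gamma_0=A-C(B+\Gamma)^{-1}C^T,
$$

where $S$ is the entropy of the Gaussian state with the given covariance.

We need two standard identities [3,15]. The first is $\varrho(m,\gamma)^u=Z_u(\gamma)\varrho(m,\gamma^{(u)})$ for faithful $\gamma$ with symplectic eigenvalues $\nu_j$, where

$$
\gamma^{(u)}=\coth[u\operatorname{arcoth}(i\gamma\Omega)]\,i\Omega,\qquad
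Z_u(\gamma)=\prod_j\frac{2^u}{(\nu_j+1)^u-(\nu_j-1)^u}. \tag{1}
$$

The second concerns one mode. With $\eta=1-1/\det\gamma$ and $U=(\gamma+\gamma')^{-1}$,

$$
\varrho(m,\gamma)^{1/2}\varrho(m+d,\gamma')\varrho(m,\gamma)^{1/2}
=4\pi N(d;U^{-1})\,\varrho\big(m+\sqrt\eta\,\gamma Ud,\ \gamma-\eta\gamma U\gamma\big). \tag{2}
$$

This is the Gaussian conditioning formula applied to a purification of $\varrho(m,\gamma)$.

### C. Estimation in the presence of angular error

Fix $t\in(0,\frac12]$ and put $s=1-t$ and $\alpha=1/s$. For each angle choose a faithful two-mode *reference* covariance $\gamma$. This choice affects the key rate, but it is not an assumption about the attack.

Write $A_u,B_u,C_u$ for the blocks of $\gamma^{(u)}$, and define

$$
\begin{aligned}
&P_D=(B_s+\Gamma)^{-1},&&\gamma_D=A_s-C_sP_DC_s^T,\\
&P_R=(B_t-\Gamma)^{-1},&&\gamma_R=A_t-C_tP_RC_t^T,\\
&M=C_tP_R-C_sP_D,&&J=(\gamma_D+\gamma_R)^{-1},\\
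&\eta=1-1/\det\gamma_D,&&\gamma_*=\gamma_D-\eta\gamma_DJ\gamma_D,\\
&H=\eta^{-1}\gamma_D^{-1}(\gamma_D-\gamma_*^{(s)})\gamma_D^{-1},\quad&&\gamma_G=H^{-1}-\gamma_D,\\
&B_*=(P_D+P_R+M^TJM)^{-1},&&e=H^{-1}JMr .
\end{aligned}\tag{3}
$$

The choice is *admissible* if $\gamma^{(t)}>I\oplus\Gamma$, $H$ is invertible and $\gamma_G>I$. Lemma 2 shows that this holds for small $t$ whenever $\det C\ne0$.

The weight and the score are

$$
w(x,r)=\frac{Z_s(\gamma_*)}{Z_s(\gamma)}\,
\frac{N(r;B_*)^s\,N(x-C_sP_Dr-e;\gamma_G-I)}{N(r;P_D^{-1})\,N(e;H^{-1})}, \tag{4}
$$

$$
\varphi_\theta(x,y)=-\frac1t\ln w(x,L^{-1}y)-\ln\big[g(y)\det L\big]. \tag{5}
$$

Here $g$ is a fixed centred Gaussian density, normally the expected density of $y$. The score is a quadratic form plus a constant, and it serves as a per-signal estimate of $\chi$.

## III. Practical security analysis under coherent attacks

Alice and Bob know a set $\mathcal A$ that contains the sequence of angles $(\theta_1,\dots,\theta_n)$. Eve prepares any state of the $2n$ modes and her own system, jointly with a classical sequence from $\mathcal A$. She may therefore choose the angles after interacting with all the signals.

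An admissible score is fixed for every possible angle, with a common $t$. After the measurements the protocol runs as follows.

1. Bob maps $y^n$, possibly at random, to a raw key $z$ and a public message $m$, both in finite alphabets. Let $P(z,m)$ be their distribution when $y^n$ has density $g^{\otimes n}$. We require $P(z,m)\le2^{-k}P(m)$.
2. Bob sends a syndrome and a verification hash of $z$, together $\lambda$ bits. The hash has a fresh seed and collision probability at most $\varepsilon_{\rm cor}$. Alice decodes $\hat z$ from $x^n$, $m$ and the syndrome, and then checks the hash.
3. From $(x^n,\hat z,m)$ Alice computes a number $\Phi_{\rm up}\le\infty$ which, whenever $\hat z=z$, satisfies
$$
\Phi_{\rm up}\ge\Phi:=\sup_{\theta^n\in\mathcal A}\sum_{i=1}^n\varphi_{\theta_i}(x_i,y_i).
$$
4. She announces a length $\ell\in\{0,\dots,\ell_{\max}\}$. A nonzero length requires a passed check and
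$$
\ell\le k-\lambda-\log_2\ell_{\max}-\frac{\Phi_{\rm up}+t^{-1}\ln(1/\varepsilon)}{\ln2}. \tag{6}
$$
5. Both parties apply a random pairwise-independent hash with $\ell$ output bits.

The requirement in step 1 is a property of Bob's map alone. He may whiten $y$ and cut each coordinate into $2^d$ bins that are equiprobable under $g$, which gives $k=2nd$. He may instead apply multidimensional reconciliation to the whitened data, which gives $k=2n$ [7, Lemma B.1].

**Theorem 1.** *The protocol is $(\varepsilon+\varepsilon_{\rm cor})$-secure against coherent attacks. That is, its output, including Eve's system and the transcript, is within this trace distance of the state in which the two keys are replaced by one uniform key of the announced length.*

The proof rests on the following lemma, proved in Appendix A. Define

$$
G_r=\int w(x,r)\Pi^A_x\,dx,\qquad F_r=G_r^{1/2}\otimes\langle\pi_r| .
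$$

For $n$ rounds the same symbols denote products, and each factor has its own angle and reference.

**Lemma 1.** *For every state $\rho$ on $A^nB^n$, the operators $Y_r=\rho^{s/2}F_r^\dagger F_r\rho^{s/2}$ satisfy*

$$
\int_{\mathbb R^{2n}}\|Y_r\|_\alpha^\alpha\,dr\le1 .
$$

We also use Dupuis's privacy amplification theorem [16]. Let $1<\alpha\le2$, let $\sum_z|z\rangle\langle z|\otimes\rho_z$ be a classical–quantum state, and let $\sigma$ be a state whose support contains those of the $\rho_z$. After hashing $z$ to $\ell$ bits, the mean trace distance from a uniform independent key is at most

$$
2^{t\ell}\Big(\sum_z\|\sigma^{-t/2}\rho_z\sigma^{-t/2}\|_\alpha^\alpha\Big)^s. \tag{7}
$$

By homogeneity, this also holds for subnormalized states. To extend it to infinite dimension, compress with finite-rank spectral projections of $\sigma$. The compression does not increase (7), and the compressed states converge in trace norm.

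*Proof of Theorem 1.* The check passes with $\hat z\ne z$ with probability at most $\varepsilon_{\rm cor}$. It remains to treat the runs with $\hat z=z$ and $\ell\ge1$.

By convexity we may fix the angles and the verification seed. Let $\rho$ be the resulting state of $A^nB^n$, and give Eve its canonical purification. An event with measurement operator $O$ leaves her with $(\rho^{1/2}O\rho^{1/2})^T$.

Let $O_{\ell zm}$ describe the event that Bob obtains $(z,m)$, Alice decodes correctly, and $\ell$ is announced. Put

$$
X_{\ell zm}=2^{t\ell}\rho^{s/2}O_{\ell zm}\rho^{s/2}.
$$

Apply (7) with $\sigma$ equal to the product of $\rho^T$, the distribution $P(m)$, and the uniform state on $\lambda$ bits. The contribution $d_\ell$ of length $\ell$ to the trace distance obeys

$$
d_\ell\le2^{t\lambda}\Big(\sum_{z,m}P(m)^{1-\alpha}\|X_{\ell zm}\|_\alpha^\alpha\Big)^s .
$$

Messages with $P(m)=0$ never occur, because $g>0$ and the outcomes have a density.

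For positive operators, $\sum_\ell\operatorname{Tr}X_\ell^\alpha\le\operatorname{Tr}(\sum_\ell X_\ell)^\alpha$. Together with Hölder's inequality in $\ell$, this gives

$$
\sum_\ell d_\ell\le(2^\lambda\ell_{\max})^t\Big(\sum_{z,m}P(m)^{1-\alpha}\Big\|\sum_\ell X_{\ell zm}\Big\|_\alpha^\alpha\Big)^s. \tag{8}
$$

Let $\tilde g(r)$ be the density $g^{\otimes n}$ in the variables $r$, and let $p(z,m|r)$ be Bob's map. On the events considered, (5) and (6) imply

$$
2^{t\ell}\le c_0\,w(x,r)\,\tilde g(r)^t,\qquad c_0=\varepsilon\,(2^{k-\lambda}/\ell_{\max})^t .
$$

Events with different $\ell$ are disjoint, so

$$
\sum_\ell X_{\ell zm}\le c_0\int p(z,m|r)\,\tilde g(r)^t\,Y_r\,dr .
$$

The triangle inequality and Hölder's inequality with exponents $1/t$ and $1/s$ now yield

$$
\Big\|\sum_\ell X_{\ell zm}\Big\|_\alpha^\alpha\le c_0^\alpha\,P(z,m)^{\alpha-1}\int p(z,m|r)\|Y_r\|_\alpha^\alpha\,dr .
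$$

Insert this in (8), and use $P(z,m)\le2^{-k}P(m)$ and Lemma 1. The result is

$$
\sum_\ell d_\ell\le(2^\lambda\ell_{\max})^t\,c_0\,2^{-kt}=\varepsilon. \qquad\blacksquare
$$

## IV. Key rates and results

We first evaluate the score. For $-1\le\kappa\le1$ define

$$
W_\kappa=\gamma+i\kappa(\Omega\oplus\Omega),\qquad W'_\kappa=\gamma+(i\kappa\Omega\oplus\Gamma),
$$

$$
\Lambda=\int_{-1}^1W_\kappa^{-1}d\kappa,\qquad\Lambda'=\int_{-1}^1(W'_\kappa)^{-1}d\kappa,\qquad\bar\Lambda=\Lambda-\Lambda' .
$$

With $\mathcal V(X;W)=\frac18\operatorname{Tr}[XWXW^T]$, put

$$
v=\mathcal V(\bar\Lambda;\Sigma)-\mathcal V(\bar\Lambda;W'_1)+\mathcal V(\Lambda;W'_1)-\mathcal V(\Lambda;W_1). \tag{9}
$$

We have $v>0$, because $\Sigma\ge W_1'\ge W_1>0$, $W_1'\neq W_1$ and $\Lambda>0$.

Call $\gamma$ *regular* if it is faithful and $\det C\ne0$. Let $h(\gamma)=h_r-\chi$, where $h_r$ is the differential entropy of $r$.

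**Lemma 2.** *Near any regular $\gamma$ and any angle, the following hold.*

*(i) All sufficiently small $t>0$ are admissible. The coefficients of $f=t^{-1}\ln w$ are analytic in $(t,\theta,\gamma)$, including at $t=0$, where the quadratic part of $f$ is $-\frac14\omega^T\bar\Lambda\omega$.*

*(ii) On the reference state, $\mathbb E f=h-tv/2+O(t^2)$.*

*(iii) The gradient of $h$ is $-\bar\Lambda/4$, and its Hessian is positive definite.*

Suppose now that the honest data $(x_i,y_i)$ are independent centred Gaussians with covariance $\Sigma_{xy}$, mutual information $I_{AB}$ and $y$-marginal $g$. If the angle is $\theta$, these data correspond to the covariance

$$
\gamma_\theta=(I\oplus L^{-1})\Sigma_{xy}(I\oplus L^{-1})^T-I\oplus\Gamma . \tag{10}
$$

Define the reconciliation efficiency $\beta$ by $(k-\lambda)\ln2=n\beta I_{AB}$, and put

$$
K_\theta=\beta I_{AB}-\chi(\gamma_\theta).
$$

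Let $K^{(n)}$ be the right-hand side of (6) in nats per signal, on correctly decoded runs.

We take $\ell_{\max}$ polynomial in $n$ and a quantization fine enough that $\Phi_{\rm up}-\Phi=O(1)$. For example, $d=\lceil4\log_2n\rceil$ suffices. With probability tending to one, all whitened samples are smaller than $2\sqrt{\ln n}$ in magnitude, and there the bins have width $O(n^{-2})$.

**Theorem 2.** *Let $\gamma_\theta$ be regular on $\Theta=[\theta_0-\Delta,\theta_0+\Delta]$, and fix $\varepsilon$. The references and $t$ can be chosen so that the following hold, with orders in $n$ understood in probability.*

*(a) If the angle is known, then*

$$
K^{(n)}=K_\theta-\sqrt{\frac{2v\ln(1/\varepsilon)}n}-\zeta_n+O\Big(\frac{\ln n}n\Big), \tag{11}
$$

*where $\zeta_n$ is the zero-mean sampling fluctuation of the average score.*

*(b) If the angle is an unknown constant in $\Theta$, then*

$$
K^{(n)}=\min_\Theta K_\theta+O(n^{-1/2}).
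$$

*(c) If $\mathcal A=\Theta^n$ and $\Delta$ is small enough, then*

$$
K^{(n)}\ge\min_\Theta K_\theta-O(\Delta^2)-O(n^{-1/2}).
$$

*The constants depend on the operating point.*

Both results are proved in Appendix B. Each $\gamma_\theta$ has Alice's correct marginal, so a collective attack produces it, and at angle $\theta$ that attack reproduces the honest data exactly. Thus $\min_\Theta K_\theta$ is the asymptotic collective-attack rate under the same knowledge of the angle.

As an example, take a channel with transmittance $0<T<1$ and input excess noise $\xi>0$. Then $A=VI$, $B=bI$ and $C=c\sigma_z$, with $b=1+T(V-1+\xi)$ and $c^2=T(V^2-1)$. This covariance is regular for $V>1$, and so is (10) at nearby angles. With $q(u)=1+u+\frac14u^2\cos^2\theta$, diagonalizing $\Gamma$ gives

$$
I_{AB}=\frac12\ln\frac{q(b-1)}{q(T\xi)},\qquad
\det\gamma_0=V^2\,\frac{q(b-1-c^2/V)}{q(b-1)} .
$$

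These expressions give the full-covariance rate considered in [9], which Theorems 1 and 2 extend to coherent attacks. Every argument of $q$ is $O(T)$, so a known angular error changes the rate by only $O(T^2\sin^2\theta)$ at long distance.

We finally compare with the benchmark of [7, Table 1]. It has $T=10^{-0.2}$ (10 km), $V=3$, $\xi=0.01$, $n=10^8$ and security parameter $10^{-10}$. We take $\varepsilon=\varepsilon_{\rm cor}=5\times10^{-11}$. The symplectic eigenvalues of $\gamma$ are $1.7410$ and $1.0092$, and (9) becomes

$$
\begin{aligned}
v&\approx50.42-31.65+43.77-1.00\approx61.5&&(\theta=0),\\
v&\approx56.78-37.08+49.72-1.00\approx68.4&&(\theta=10^\circ).
\end{aligned}
$$

The benchmark uses a fixed length with honest rejection probability below $10^{-6}$. In the normal approximation, the same requirement adds $4.75\sqrt{v'/n}$ to our loss, where

$$
v'=\mathcal V\big(\bar\Lambda+0\oplus2(B+\Gamma)^{-1};\Sigma\big)
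$$

is the limiting variance of the score. Its values at the two angles are about $59$ and $66$.

| Finite-size loss (bits per signal) | Fixed length | Variable length (mean) |
|---|---|---|
| Ref. [7], ideal receiver | 0.031 | not treated |
| Eq. (11), $\theta=0$ | 0.013 | 0.0078 |
| Eq. (11), known $\theta=10^\circ$ | 0.014 | 0.0082 |

Our entries are hand evaluations of the $n^{-1/2}$ terms. They omit the $O(\ln n/n)$ remainder and the quantization margin, so a certified key length should be computed from (6). At $10^\circ$, $I_{AB}$ falls by $0.0033$ bits and $\chi$ by $0.0022$ bits. The asymptotic cost of the angle is therefore much smaller than the finite-size saving.

## V. Conclusion

Gaussian-modulated CV-QKD with measurement angular error is composably secure against coherent attacks, with the explicit key length (6). For a constant error, the rate converges to the collective-attack rate as $n^{-1/2}$. Letting Eve vary the error from pulse to pulse adds only a second-order cost in the width of the certified range.

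The analysis assumes ideal Gaussian modulation, a correct shot-noise unit, and angles that do not depend on the measurement outcomes. It gives no credit for trusted detector noise, for which Bob's measurement is no longer of rank one.

## Appendix A: Proof of Lemma 1

**One round.** Define

$$
D_r=\operatorname{Tr}_B[\tau^s\Pi_r]=Z_s(\gamma)N(r;P_D^{-1})\,\varrho(C_sP_Dr,\gamma_D),
$$

$$
R_r=4\pi Z_t(\gamma)N(r;P_R^{-1})\,\varrho(C_tP_Rr,\gamma_R).
$$

Taking Schur complements in $\gamma^{(s)}+i\Omega\oplus\Gamma>0$ and in $\gamma^{(t)}-I\oplus\Gamma>0$ shows that $\gamma_D$ and $\gamma_R$ are faithful. Comparing the covariances of Gaussian states gives

$$
\int R_r\otimes\Pi_r\,dr=\tau^t. \tag{A1}
$$

Put $m_*=C_sP_Dr+\sqrt\eta\,\gamma_DJMr$. By (2),

$$
D_r^{1/2}R_rD_r^{1/2}=N(r;B_*)\,\varrho(m_*,\gamma_*).
$$

The normalization follows from $\int\operatorname{Tr}[D_rR_r]\,dr=\operatorname{Tr}[\tau^s\tau^t]=1$. This operator is injective, so $\gamma_*$ is faithful.

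Integrating (4) against $\Pi_x^A$ shows that $G_r$ is a multiple of $\varrho(C_sP_Dr+e,\gamma_G)$. Apply (2) again, using $He=JMr$ and $\gamma_D-\eta\gamma_DH\gamma_D=\gamma_*^{(s)}$. The denominators of (4) cancel, leaving

$$
D_r^{1/2}G_rD_r^{1/2}=Z_s(\gamma_*)N(r;B_*)^s\varrho(m_*,\gamma_*^{(s)})=\big(D_r^{1/2}R_rD_r^{1/2}\big)^s. \tag{A2}
$$

Let $X=G_r^{1/2}D_r^{1/2}$ and $Q_r=(XX^\dagger)^\alpha$. Since $t\alpha=\alpha-1$, Eq. (A2) implies

$$
X^\dagger Q_r^tX=(X^\dagger X)^\alpha=D_r^{1/2}R_rD_r^{1/2}.
$$

The range of $D_r^{1/2}$ is dense, so $G_r^{1/2}Q_r^tG_r^{1/2}=R_r$. With (A1) we obtain

$$
F_r\tau^sF_r^\dagger=Q_r^s,\qquad\int F_r^\dagger Q_r^tF_r\,dr=\tau^t,\qquad\int\operatorname{Tr}Q_r\,dr=1. \tag{A3}
$$

**Many rounds.** The identities (A3) are preserved by tensor products, even when the factors differ. From now on they refer to $n$ rounds.

We use the Stein–Hirschman theorem [17, Theorem 3.1]. If a matrix function $\mathcal F$ is bounded and holomorphic on $0\le\operatorname{Re}\zeta\le1$, then

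$$
\ln\|\mathcal F(s)\|_{2/s}\le\int\big[t\mu_0(u)\ln\|\mathcal F(iu)\|_\infty+s\mu_1(u)\ln\|\mathcal F(1+iu)\|_2\big]du,
$$

where $\mu_0$ and $\mu_1$ are probability densities that depend only on $s$.

Both $\tau$ and $Q_r$ are injective and of trace class. Let $\mathsf P$ and $\mathsf P'$ be finite-rank spectral projections of $\tau$ and $Q_r$, respectively. Suppose first that $\rho=\mathsf P\rho\mathsf P$, and set

$$
\mathcal F(\zeta)=\mathsf P'Q_r^{(\zeta-s)/2}F_r\,\tau^{(s-\zeta)/2}\mathsf P\rho^{\zeta/2},
$$

with powers of $\rho$ taken on its support.

The first identity in (A3) gives $\|\mathcal F(iu)\|_\infty\le1$. On the other boundary,

$$
\|\mathcal F(1+iu)\|_2^2\le\operatorname{Tr}[F_r^\dagger Q_r^tF_r\rho_u],\qquad\rho_u=\tau^{-(t+iu)/2}\rho\,\tau^{-(t-iu)/2}.
$$

Moreover, $\mathcal F(s)=\mathsf P'F_r\rho^{s/2}$. Apply the theorem and Jensen's inequality, and let $\mathsf P'$ increase to the identity. This gives

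$$
\|F_r\rho^{s/2}\|_{2\alpha}^{2\alpha}\le\int\mu_1(u)\operatorname{Tr}[F_r^\dagger Q_r^tF_r\rho_u]\,du .
$$

The left-hand side equals $\|Y_r\|_\alpha^\alpha$. By Tonelli's theorem and (A3), the integral of the right-hand side over $r$ is $\int\mu_1(u)\operatorname{Tr}[\tau^t\rho_u]\,du=1$.

For general $\rho$, homogeneity gives

$$
\int\|F_r\mathsf P\rho^{s/2}\mathsf P\|_{2\alpha}^{2\alpha}\,dr\le\|\mathsf P\rho^{s/2}\mathsf P\|_{2\alpha}^{2\alpha}\le1 .
$$

Let $\mathsf P$ increase to the identity and apply Fatou's lemma. ∎

## Appendix B: Calculation of the secret key rate

**A positivity property.** For $|\kappa|<1$ we have $\Gamma-i\kappa\Omega>0$. Hence

$$
\Xi_\kappa=W_\kappa^{-1}-(W'_\kappa)^{-1}=(W'_\kappa)^{-1}(W'_\kappa-W_\kappa)W_\kappa^{-1}
$$

is positive semidefinite, with range

$$
\big\{\big(-(A+i\kappa\Omega)^{-1}Cu,\ u\big):u\in\mathbb C^2\big\}. \tag{B1}
$$

If $C$ is invertible, no nonzero vector of the form $(a,0)$ is orthogonal to this range. Therefore $\bar\Lambda_{AA}>0$.

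**Proof of Lemma 2(i).** By (1), $t\gamma^{(t)}$ is analytic at $t=0$, with value $2\Lambda^{-1}$. It follows that $\gamma^{(t)}>I\oplus\Gamma$ for small $t$. It also follows that $M$, $P_R/t$ and $J/t$ are analytic, with $J=\frac t2\Lambda_{AA}+O(t^2)$.

Put $\nu^2=\det\gamma_0$ and $x'=x-C_sP_Dr$. At $t=0$, block inversion gives

$$
\omega^T\Lambda'\omega=2r^TP_Dr+x'^T\Lambda'_{AA}x',\qquad\Lambda'_{AA}=\nu\ln\frac{\nu+1}{\nu-1}\,\gamma_0^{-1}.
$$

Differentiating (1) gives

$$
\gamma_*^{(s)}-\gamma_*=\frac t2\,\frac{\nu^2-1}{\nu}\ln\frac{\nu+1}{\nu-1}\,\gamma_0+O(t^2).
$$

Hence

$$
H=J-\tfrac t2\Lambda'_{AA}+O(t^2)=\tfrac t2\bar\Lambda_{AA}+O(t^2).
$$

Since $\bar\Lambda_{AA}>0$, we get $\gamma_G>I$ for small $t$, and both $t\gamma_G$ and $H^{-1}J$ are analytic.

Equation (4) now shows that $w(0,0)$ is analytic and equals $1$ at $t=0$. Using $(\gamma_G-I)^{-1}=H+O(t^2)$ and $He=JMr$, the quadratic part of $\ln w$ is

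$$
\tfrac12\big[t\,r^TP_Dr+x'^T(J-H)x'\big]-\tfrac12\big[r^TP_Rr+(x'-Mr)^TJ(x'-Mr)\big]+O(t^2).
$$

The first bracket is $\frac t2\omega^T\Lambda'\omega+O(t^2)$. By block inversion, the second is

$$
\omega^T\big[\gamma^{(t)}+\gamma_D\oplus(-\Gamma)\big]^{-1}\omega=\tfrac t2\,\omega^T\Lambda\omega+O(t^2).
$$

This proves (i).

**Proof of Lemma 2(ii).** Let $\tau_r=\operatorname{Tr}_B[\tau\Pi_r]$ and $\langle X\rangle=\int\operatorname{Tr}[\tau_rX_r]\,dr$. Put $\hat f_r=t^{-1}\ln G_r$. For one mode,

$$
\ln\varrho(0,\gamma_G)=-\frac14\hat R^T\!\int_{-1}^1(\gamma_G+i\kappa\Omega)^{-1}d\kappa\,\hat R-\frac12\ln\frac{\det\gamma_G-1}4 .
$$

Compare this with (4), recalling that $t\gamma_G$ is analytic and invertible. We find that $\hat f$ is quadratic in $(\hat R_A,r)$ with analytic coefficients. At $t=0$ its matrix is $-\bar\Lambda/4$, as for $f$.

By (1) and (2), $\ln Q_r$ is also quadratic with analytic coefficients. At $t=0$ it equals $\ln\tau_r$, whose matrix is $-\Lambda'/4$. Since $Q$ is normalized, the relative entropy $\langle\ln\tau_r-\ln Q_r\rangle$ is $O(t^2)$. Thus

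$$
\langle\ln Q\rangle=-h_r-S(\gamma_0)+O(t^2).
$$

Equation (A3) and the definition of $G_r$ give two exact identities:

$$
\operatorname{Tr}\tau^{1+t}=\langle e^{t\hat f/2}Q^te^{t\hat f/2}\rangle,\qquad\mathbb E\,e^{tf}=\langle e^{t\hat f}\rangle .
$$

All four sides are Gaussian integrals that are analytic near $t=0$. The symmetric product agrees with $e^{t(\hat f+\ln Q)}$ through second order. Taking logarithms and dividing by $t$, we obtain, up to $O(t^2)$,

$$
-S(\gamma)+\tfrac t2\operatorname{Var}(\ln\tau)=\langle\hat f\rangle+\langle\ln Q\rangle+\tfrac t2\operatorname{Var}(\hat f+\ln Q),
$$

$$
\mathbb Ef+\tfrac t2\operatorname{Var}f=\langle\hat f\rangle+\tfrac t2\operatorname{Var}\hat f .
$$

Eliminating $\langle\hat f\rangle$ gives

$$
\mathbb Ef=h-\tfrac t2\big[\operatorname{Var}f-\operatorname{Var}\hat f+\operatorname{Var}(\hat f+\ln Q)-\operatorname{Var}(\ln\tau)\big]+O(t^2).
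$$

By Wick's theorem, $\frac14\hat R^TX\hat R$ has variance $\mathcal V(X;W)$ when $\langle\hat R\hat R^T\rangle=W$. At $t=0$ the four variances are therefore the four terms of (9).

**Proof of Lemma 2(iii).** We have $\det W_\kappa=\prod_j(\nu_j^2-\kappa^2)$. The entropy of one mode equals $\frac14\int_{-1}^1\ln(\nu^2-\kappa^2)\,d\kappa$ up to a constant, as differentiation in $\nu$ shows. Also $\det W'_\kappa=\det(B+\Gamma)\det(\gamma_0+i\kappa\Omega)$. Consequently

$$
h=\frac14\int_{-1}^1(\ln\det W'_\kappa-\ln\det W_\kappa)\,d\kappa+\text{const},
$$

and the gradient is $-\bar\Lambda/4$. The second derivative along a real symmetric matrix $X$ is

$$
\frac14\int_{-1}^1\Big(2\operatorname{Tr}\big[(W'_\kappa)^{-1}X\Xi_\kappa X\big]+\operatorname{Tr}\big[(\Xi_\kappa X)^2\big]\Big)d\kappa .
$$

Both terms are nonnegative, and the integral vanishes only if $X\Xi_\kappa=0$ for all $|\kappa|<1$. The spaces (B1) for two different values of $\kappa$ span $\mathbb C^4$, so this forces $X=0$. ∎

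**Proof of Theorem 2.** For (a) and (b), use the reference $\gamma_\theta$ at angle $\theta$. Equation (5) and Lemma 2(ii) give

$$
\mathbb E\varphi_\theta=\chi(\gamma_\theta)+tv/2+O(t^2).
$$

Substituting $t=\sqrt{2\ln(1/\varepsilon)/(nv)}$ in (6) proves (a).

For (b), take $t=n^{-1/2}$. By compactness, admissibility and the bounds on the coefficients hold uniformly on $\Theta$. The average score is affine in the empirical second-moment matrix, which equals $\Sigma_{xy}+O(n^{-1/2})$. Hence $\Phi/n=\max_\Theta\chi(\gamma_\theta)+O(n^{-1/2})$.

For (c), let the reference at angle $\theta$ be (10) with $\Sigma_{xy}$ replaced by a nearby matrix $\Sigma'$. Let $\mathcal Q(t,\theta,\Sigma')$ be the matrix of the quadratic part of $f$ in the variables $(x,y)$. By Lemma 2, its derivative in $\Sigma'$ at $(0,\theta_0,\Sigma_{xy})$ is the Hessian of $h$ in these variables, which is invertible. The implicit function theorem provides an analytic $\Sigma'(t,\theta)$ with

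$$
\mathcal Q\big(t,\theta,\Sigma'(t,\theta)\big)=\mathcal Q(0,\theta_0,\Sigma_{xy}),\qquad\Sigma'-\Sigma_{xy}=O(t+\Delta).
$$

With these references, the scores for different angles differ only by constants. The supremum over $\Theta^n$ is therefore attained on a constant sequence.

Let $\gamma'_\theta$ be the new reference at $t=0$. By Lemma 2, the mean of $f$ on the honest data is

$$
h(\gamma'_\theta)+\operatorname{Tr}\big[\nabla h(\gamma'_\theta)(\gamma_\theta-\gamma'_\theta)\big]+O(t)=h(\gamma_\theta)+O(\Delta^2+t).
$$

The argument for (b) then gives (c). ∎

## References

1. F. Grosshans *et al.*, Nature **421**, 238 (2003).
2. C. Weedbrook *et al.*, Phys. Rev. Lett. **93**, 170504 (2004).
3. C. Weedbrook *et al.*, Rev. Mod. Phys. **84**, 621 (2012).
4. R. García-Patrón and N. J. Cerf, Phys. Rev. Lett. **97**, 190503 (2006); M. Navascués, F. Grosshans and A. Acín, *ibid.* **97**, 190502 (2006).
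5. A. Leverrier, Phys. Rev. Lett. **114**, 070501 (2015).
6. A. Leverrier, Phys. Rev. Lett. **118**, 200501 (2017).
7. A. Leverrier, "Finite-key security of Gaussian-modulated CVQKD without active symmetrisation," arXiv:2612.19372.
8. T. Shen, Y. Huang, X. Wang, H. Tian, Z. Chen and S. Yu, "Strengthening practical continuous-variable quantum key distribution systems against measurement angular error," arXiv preprint (July 2021).
9. A. A. E. Hajomer *et al.*, "Finite-size security of continuous-variable quantum key distribution with imperfect heterodyne measurement," arXiv:2501.10278.
10. A. S. Naumchik, R. K. Goncharov and A. D. Kiselev, arXiv:2512.22591.
11. L. Kamin, I. George, J. Burniston and F. Kanitschar, arXiv:2609.16105.
12. Y. Zhang, H. Fu and E. Knill, Phys. Rev. Research **2**, 013016 (2020); O. Fawzi, J. Kochanowski, C. Rouzé and T. Van Himbeeck, "Additivity and chain rules for quantum entropies via multi-index Schatten norms" (2025), building on work of T. Van Himbeeck and P. Brown.
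13. S. Beigi, J. Math. Phys. **54**, 122202 (2013); R. L. Frank and E. H. Lieb, arXiv:1704.08720.
14. Y. Gao and G. Adesso, arXiv:2611.33955.
15. K. P. Seshadreesan, L. Lami and M. M. Wilde, J. Math. Phys. **59**, 072204 (2018).
16. F. Dupuis, "Privacy amplification and decoupling without smoothing," IEEE Trans. Inf. Theory **69**, 7784 (2023).
17. D. Sutter, M. Berta and M. Tomamichel, "Multivariate trace inequalities," Commun. Math. Phys. **352**, 37 (2017).
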